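\documentclass[12pt,leqno]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Mod}{\operatorname{mod}}
\newcommand{\Pmod}{\operatorname{pmod}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newenvironment{ex}{\medskip \noindent {\bf Example.\ }}{\bigskip}
\newenvironment{proof}{\par\noindent \emph{Proof. }}{\hspace*{\fill}$\Box$\par\medskip}

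\title{On the real and complex modality of function singularities\thanks{%
2020 \emph{Mathematics Subject Classification} 58K40 (primary), 32S30, 14P05, 14N20 (secondary)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the modality of a real function singularity may be smaller than
the modality of its complexification, which answers a question of Arnold.
In $n\geq 3$ variables the two successive differences between the complex
modality, the real modality and the dimension of the real $\mu$--constant
stratum may be any pair of non-negative integers.
\end{abstract}

\bigskip

Let $f:(\R^n,0)\rightarrow(\R,0)$ be an analytic germ having a critical point
with finite Milnor number $\mu$. Its modality $\Mod_\R f$ is the least number
of parameters such that finitely many families of right equivalence classes,
each with that many parameters, cover a neighbourhood of $f$. Its proper
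modality $\Pmod_\R f$ is the dimension of the $\mu$--constant stratum in the
base of a real miniversal unfolding. Let $\Mod_\C f$ and $\Pmod_\C f$ denote
the same invariants of the complexification.

Gabrielov \cite{gabrielov} has proved that the two complex invariants
coincide. Thus
\[\Pmod_\R f\ \leq\ \Mod_\R f\ \leq\ \Mod_\C f\ =\ \Pmod_\C f .\]
If $n\leq 2$ then all four numbers are equal, because the $\mu$--constant
stratum of a plane curve is smooth (see \cite{leramanujam}, \cite{wahl}).
Arnold asked whether $\Mod_\R f=\Mod_\C f$ in general (see \cite{arnold},
\cite[pp.~273--274]{agv}). The question comes up whenever one wants to derive
a real classification from a complex one, and Marais and Steenpa\ss\
\cite[Section 4]{maraissteenpass} record it as open in this context.

Luengo \cite{luengo} has introduced superisolated singularities and has shown
with their help that the $\mu$--constant stratum may be singular. The closest
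result to ours is due to Vassiliev and Serganova \cite{vassilievserganova}.
Using realization spaces of matroids, they have constructed a germ with
$\Pmod_\R f<\Pmod_\C f$. This does not give an upper bound for $\Mod_\R f$.
Germs close to $f$ with a smaller Milnor number also count towards the
modality, and they may have more real moduli than $f$ itself.

We shall prove that for every $n\geq 3$ and all integers $a,b\geq 0$ there is
a real polynomial $f$ in $n$ variables, with finite Milnor number, such that
\[\Mod_\C f-\Mod_\R f=a,\qquad \Mod_\R f-\Pmod_\R f=b\]
(Theorem \ref{main}). So the answer to Arnold's question is positive exactly
for $n\leq 2$, and for $n\geq 3$ neither difference is bounded.

The idea of transferring the realization space of a plane configuration to a
$\mu$--constant stratum through the tangent cone comes from \cite{luengo},
\cite{vassilievserganova}. The new step is the control of all neighbouring
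strata. We add to an arrangement of lines a curve which meets it only at
points of a high multiplicity $m$. A deformation which destroys one of these
points loses at least $m-2$ local moduli, whereas the number of moduli it can
gain is bounded independently of $m$.

Section 1 contains the definitions and the known results on the spectrum that
we need. In Section 2 we bound the proper modality of singular points which
appear when the multiplicity drops. In Section 3 we associate a plane curve to
an arrangement of lines, and in Section 4 we compute the real and complex
modality of the corresponding superisolated singularity. In Section 5 we
construct suitable arrangements and prove the main result.

\section{Preliminaries}

Throughout, $\K$ stands for $\R$ or $\C$. The sets we consider are
semialgebraic subsets of products of complex affine and projective spaces. If
$S$ is such a set, or a germ of one, then $\dim_\C S$ is half of its
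dimension, and $\dim_\R S$ is the dimension of the set of its \emph{real
points}. We put $\dim_\K\emptyset=-\infty$, and we define $\codim_\K$
accordingly. If $S$ is a germ of a constructible set then
$\dim_\R S\leq\dim_\C S$. We write $S\cong S'$ if there is a semialgebraic
homeomorphism of germs which commutes with complex conjugation. Such a
homeomorphism preserves both dimensions.

Let $\mm\subset\K\{x_1,\ldots,x_n\}$ be the maximal ideal, and let
$f\in\mm^2$ have Jacobian ideal $j(f)$ of finite colength $\mu(f)$. Fix
$N>\mu(f)$. Let $J$ be the space of complex polynomials of degree at most $N$
without constant and linear terms, and identify $f$ with its $N$--jet. Put
\[W_\nu=\{g\in J\ |\ \mu(g)=\nu\}.\]
These sets are constructible. Every $g\in J$ close to $f$ has
$\mu(g)\leq\mu(f)$, and its orbit under the group of $N$--jets of coordinate
changes has codimension $\mu(g)-1$. So $W_\nu$ is a union of orbits of
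codimension $\nu-1$, and the definitions of the modality and of the proper
modality take the form
\begin{equation}\label{def}
\begin{split}
\Mod_\K f&=\max_\nu\,\bigl(\nu-1-\codim_\K(W_\nu,f)\bigr),\\
\Pmod_\K f&=\mu(f)-1-\codim_\K(W_{\mu(f)},f),
\end{split}
\end{equation}
where $(W_\nu,f)$ denotes the germ at $f$.

\begin{lemma}\label{stable}
The numbers $\Mod_\K f$ and $\Pmod_\K f$ do not depend on $N$, and they do not
change if $f$ is replaced by $f+x_{n+1}^2$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the affine space through $f$ spanned by a monomial basis of
$\mm^2/\mm j(f)$. It is transverse to the orbit of $f$, so
$\codim_\K(W_\nu,f)$ is the codimension at $f$ of $W_\nu\cap\Gamma$ in
$\Gamma$. The same monomials form such a basis for $f+x_{n+1}^2$, and adding
$x_{n+1}^2$ preserves Milnor numbers.
\end{proof}

Now let $\K=\C$. If $q$ is an isolated critical point of a holomorphic
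function $g$ and $g(q)=0$, then we write $\mu(g,q)$, $\Pmod(g,q)$ and
$\lct(g,q)$ for the Milnor number, the complex proper modality and the log
canonical threshold of the germ at $q$. We omit $q$ if it is the origin.

\begin{theorem}[\cite{gabrielov}, \cite{lazzeri}, \cite{le}]\label{split}
In the base $\C^\mu$ of a miniversal unfolding of $g$, where $\mu=\mu(g)$,
consider the parameters for which the Milnor numbers of the critical points on
the zero level add up to $\mu$. For these parameters there is only one
critical point, so they form the $\mu$--constant stratum. Its dimension at the
origin is $\Pmod(g)$.
\end{theorem}

The spectrum of $(g,q)$ consists of rational numbers
$\alpha_1\leq\ldots\leq\alpha_\mu$. We normalize them to lie in $(0,n)$. Then
$\lct(g,q)=\min(1,\alpha_1)$ (see \cite[Section 9]{kollar}). If $g$ has order
$d$ and its initial form has an isolated critical point, then its spectrum is
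\begin{equation}\label{fermat}
\{(n+|\beta|)/d\ |\ \beta\in\Z^n,\ 0\leq\beta_i\leq d-2\},
\end{equation}
counted with multiplicities. Let $\sigma(g,q;I)$ be the number of spectral
numbers in an interval $I$.

\begin{theorem}[Steenbrink \cite{steenbrink}]\label{semi}
Let $g$ be a member of a holomorphic deformation of $h$, sufficiently close to
$h$, where $\mu(h)<\infty$. Let $q_1,\ldots,q_r$ be distinct singular points
of $\{g=0\}$ close to the origin. Then
\[\sum_i\sigma(g,q_i;I)\leq\sigma(h;I)\]
for every interval $I=(\gamma,\gamma+1]$, and hence also for
$I=(-\infty,\gamma]$ and $I=(\gamma,\infty)$.
\end{theorem}

\begin{theorem}[Varchenko \cite{varchenko}]\label{var}
The codimension of the $\mu$--constant stratum in the base of a versal
unfolding of $g$ is at least the number of spectral numbers smaller than
$\alpha_1+1$. Equivalently,
\[\Pmod(g)\leq\sigma\bigl(g;[\alpha_1+1,\infty)\bigr).\]
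\end{theorem}

If $F$ is a form defining a reduced curve in $\PP^2$, let $\bar\mu(F)$ denote
the sum of the Milnor numbers of the singular points of that curve.

\begin{theorem}[\cite{iomdin}, \cite{luengo}]\label{sis}
Let $g=g_d+g_{d+1}+\cdots\in\C\{x,y,z\}$, where $g_i$ is a form of degree $i$.
Suppose that the curve $\{g_d=0\}\subset\PP^2$ is reduced and that $g_{d+1}$
vanishes at none of its singular points. Then
$\mu(g)=(d-1)^3+\bar\mu(g_d)$.
\end{theorem}

\section{Points of smaller multiplicity}

Let $n\geq 2$. We shall say that a non-zero form of degree $d\geq 3$ in $n$
variables is \emph{mild} if the hypersurface which it defines in $\PP^{n-1}$
has multiplicity at most $d/(n+1)$ at each point.

The next lemma is a variant of the characterization of cones by de Fernex, Ein
and Musta\c{t}\u{a} \cite{dfem}. We give a direct proof.

\begin{lemma}\label{cone}
Let $u$ be a polynomial of degree $d$ whose part of degree $d$ is mild. If
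$u(0)=0$ and $\lct(u)\leq n/d$, then $u$ is homogeneous.
\end{lemma}
\begin{proof}
Let $V\subset\PP^n$ be the divisor of degree $d$ defined by $u$. The set $T$
of points where $V$ has multiplicity greater than $d/(n+1)$ is Zariski closed
and does not meet the hyperplane at infinity. So $T$ is finite.

Take a positive rational $c<(n+1)/d$. The multiplier ideal $\cJ(cV)$ is
trivial outside $T$ \cite[Proposition 9.5.13]{lazarsfeld}. As $-K_{\PP^n}-cV$
is ample, the Nadel vanishing theorem \cite[Theorem 9.4.8]{lazarsfeld} gives
$H^1(\PP^n,\cJ(cV))=0$. Hence the constants map onto $H^0(\cO/\cJ(cV))$, and
the stalk of $\cJ(cV)$ at the origin contains $\mm$.

Since $\lct(u)\leq n/d$, there is a prime divisor over $\C^n$, with centre
containing the origin, whose valuation $v$ and log discrepancy $\ld(v)$ satisfy
$\ld(v)\leq (n/d)\,v(u)$. The centre lies in $T$, so it is the origin. The
inclusion $\mm\subset\cJ(cV)$ gives $v(\mm)>c\,v(u)-\ld(v)$. Letting $c$ tend
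to $(n+1)/d$ we get
\[v(\mm)\geq\frac{n+1}{d}\,v(u)-\ld(v)\geq\frac1n\,\ld(v).\]

Let $E$ be the exceptional divisor of the blow-up of the origin, and let
$\ld'(v)$ be the log discrepancy of $v$ over this blow-up. Then $v(\mm)=v(E)$
and $\ld(v)=\ld'(v)+(n-1)v(E)$, so that $\ld'(v)\leq v(E)$. As $E$ is smooth,
this is possible only for $v=\ord_E$. Then $\ld(v)=n$, and so
$\ord_0u=v(u)\geq d$.
\end{proof}

In the rest of this section $h$ is a polynomial of order $d$ whose initial
form $h_d$ is mild, and $g$ varies in the space of polynomials of degree at
most $N$, for a fixed $N\geq\deg h$.

\begin{lemma}\label{jump}
If $g$ is close to $h$, $q$ is close to the origin and $0<\ord_qg<d$, then
$\lct(g,q)>n/d$.
\end{lemma}
\begin{proof}
Suppose not. After translations we get a sequence $g_j\rightarrow h$ with
$0<\ord_0g_j<d$ and $\lct(g_j)\leq n/d$. Let $g_{j,i}$ be the part of $g_j$ of
degree $i$, and put
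\[\lambda_j=\max_{i<d}\|g_{j,i}\|^{1/(d-i)},\qquad
u_j(x)=\lambda_j^{-d}g_j(\lambda_jx)=\sum_i\lambda_j^{i-d}g_{j,i}(x).\]
Then $0<\lambda_j\rightarrow 0$, and the largest norm of a part of $u_j$ of
degree less than $d$ equals $1$. A subsequence of $u_j$ converges to a
polynomial $u$ of degree $d$, with highest part $h_d$ and $u(0)=0$, which is
not homogeneous. The log canonical threshold is lower semicontinuous
\cite{demaillykollar}, so $\lct(u)\leq n/d$. This contradicts Lemma
\ref{cone}.
\end{proof}

\begin{prop}\label{drop}
Assume that $\mu(h)<\infty$. Let $g$ be close to $h$, and let
$q_1,\ldots,q_r$, $r\geq 0$, be distinct singular points of $\{g=0\}$ close to
the origin, each of multiplicity less than $d$. Then
\[\sum_i\Pmod(g,q_i)\leq\mu(h)-\binom{n+d}{n}+n(n+1).\]
\end{prop}
\begin{proof}
Put $\gamma=1+n/d$. By Lemma \ref{jump}, the smallest spectral number of each
$(g,q_i)$ is greater than $n/d$. Theorems \ref{var} and \ref{semi} give
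\[\sum_i\Pmod(g,q_i)\leq\sum_i\sigma\bigl(g,q_i;(\gamma,\infty)\bigr)
\leq\mu(h)-\sigma\bigl(h;(-\infty,\gamma]\bigr).\]
For small $t\neq 0$ the germ $h+t(x_1^d+\cdots+x_n^d)$ has spectrum
(\ref{fermat}). By Theorem \ref{semi}, $\sigma(h;(-\infty,\gamma])$ is at
least the number of $\beta$ with $|\beta|\leq d$ and $0\leq\beta_i\leq d-2$.

There are $\binom{n+d}{n}$ non-negative multi-indices with $|\beta|\leq d$.
For each $i$, exactly $n+1$ of them have $\beta_i\geq d-1$. As $d\geq 3$, no
multi-index has two such entries, and the assertion follows.
\end{proof}

A singular point of a plane curve is \emph{ordinary} if its tangent cone is
reduced. An ordinary point of multiplicity $M$ has Milnor number $(M-1)^2$.
For $M\geq 3$ put
\[\pi(M)=(M-1)^2-\binom{M+1}{2}+2 .\]

\begin{cor}\label{plane}
Assume that $n=2$ and that $\{h=0\}$ has an ordinary point of multiplicity
$M\geq 3$ at the origin. For $g$ close to $h$, the sum of $\Pmod(g,q)$ over
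the singular points $q$ of $\{g=0\}$ close to the origin is at most $\pi(M)$.
If none of them has multiplicity $M$, then the sum is at most $\pi(M)-(M-3)$.
\end{cor}
\begin{proof}
A point of multiplicity $M$ is ordinary and has Milnor number $\mu(h)$, so it
is the only singular point. By (\ref{fermat}), it has $\binom{M+1}{2}-2$
spectral numbers smaller than $1+2/M$, and Theorem \ref{var} applies. If there
is no such point, then Proposition \ref{drop} bounds the sum by
$(M-1)^2-\binom{M+2}{2}+6=\pi(M)-(M-3)$.
\end{proof}

\section{Curves containing an arrangement of lines}

Let $L_1,\ldots,L_\ell\subset\PP^2$, $\ell\geq 3$, be distinct real lines, and
let $A$ be the product of their real equations. Their intersection points will
be called \emph{vertices}. Let $n_p$ be the number of these lines which pass
through a point $p$. We assume that the vertex $p_0=L_1\cap L_2$ has
$n_{p_0}=2$. Put
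\[m=\ell^2,\qquad k=5\ell^3,\qquad d=km+\ell .\]

Take one general real line through each vertex other than $p_0$, and add
general real lines so that there are $k$ of them. Let $B$ be the product of
their real equations, and let
\[P=\{A=0\}\cap\{B=0\},\qquad P_1=\{p\in P\ |\ n_p=1\}.\]
The set $P$ consists of real points, and it contains all vertices except
$p_0$. Each $L_i$ contains exactly $k$ points of $P$, at least $k-\ell+1$ of
which are in $P_1$. At each of these $k$ points the curve $\{B=0\}$ is smooth
and transverse to $L_i$. We have
\begin{equation}\label{count}
\sum_{p\in P}n_p=k\ell,\qquad
\sum_{p\in P}\binom{n_p}{2}=\binom{\ell}{2}-1 .
\end{equation}

For a finite subscheme $Z\subset\PP^2$ put $\delta(Z,t)=h^1(\cI_Z(t))$. If
$t\geq 0$, this is the codimension of the image of the forms of degree $t$ in
$H^0(\cO_Z)$. We shall estimate it by the Horace method \cite{hirschowitz}.
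Let $L=\{\lambda=0\}$ be a line, and let $Z'\subset Z$ be the residual scheme,
defined by $\cI_Z:\lambda$. The exact sequence
\[0\rightarrow\cI_{Z'}(t-1)\rightarrow\cI_Z(t)\rightarrow
\cO_L\bigl(t-\deg(Z\cap L)\bigr)\rightarrow 0\]
gives
\begin{equation}\label{horace}
\delta(Z,t)\leq\delta(Z',t-1)+\max\bigl(0,\deg(Z\cap L)-t-1\bigr).
\end{equation}

\begin{lemma}\label{vanish}
If $A^c$ belongs to the ideal of $Z$ and $\deg(Z\cap L_i)\leq t-c\ell$ for all
$i$, then $\delta(Z,t)=0$.
\end{lemma}
\begin{proof}
Apply (\ref{horace}) successively to the $c\ell$ linear factors of $A^c$. All
residual schemes are contained in $Z$, so the last term vanishes at each step.
The final residual scheme is empty.
\end{proof}

Let $Y$ be the scheme defined at each $p\in P$ by $\mm_p^m$, where $\mm_p$ is
the maximal ideal of $p$. Let $Y'$ be defined by the ideals $\mm_p^{m-n_p}$.
Let $Y'_p$ be obtained from $Y'$ by increasing the exponent at $p$ by one.

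\begin{lemma}\label{fat}
We have $\delta(Y'_p,km-\ell)=0$ for each $p\in P$, and $\delta(Y,km)=0$.
\end{lemma}
\begin{proof}
The ideal of $Y'_p$ contains $A^m$, and
\[\deg(Y'_p\cap L_i)\leq k(m-1)+1\leq (km-\ell)-m\ell .\]
Lemma \ref{vanish} gives the first assertion, and also $\delta(Y',km-\ell)=0$.

Now apply (\ref{horace}) to $Y$ and the lines $L_1,\ldots,L_\ell$ in this
order. At the $i$-th step $t=km-i+1$. If $i\neq 2$, then each earlier line
meets $L_i$ at a point of $P$ and has lowered the exponent there by one. So the
intersection with $L_i$ has degree $km-i+1=t$. If $i=2$, it has degree
$km=t+1$. In both cases the last term in (\ref{horace}) vanishes. Hence
$\delta(Y,km)\leq\delta(Y',km-\ell)=0$.
\end{proof}

\begin{prop}\label{curve}
There exists a real form $R$ of degree $km$ such that $F=AR$ defines a reduced
curve $C$ whose singular points are a node at $p_0$ and an ordinary point of
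multiplicity $M_p=m+n_p$ at each $p\in P$.
\end{prop}
\begin{proof}
Consider the linear system of forms
\[R=tB^m+AG,\qquad t\in\C,\quad G\in H^0(\cI_{Y'}(km-\ell)).\]
Its members have multiplicity at least $m$ at the points of $P$. If $t\neq 0$
then $\{R=0\}$ meets $\{A=0\}$ only in $P$. The system contains all multiples
of $A^m$ of degree $km$, so it has no base points outside $\{A=0\}$. By
Bertini's theorem, its general member is smooth outside $P$.

Let $A_p$, $B_p$ be the initial forms of $A$, $B$ at $p\in P$. The part of
degree $m$ of $R$ at $p$ is $tB_p^m+A_pG_p$. By Lemma \ref{fat}, $G_p$ may be
any binary form of degree $m-n_p$. As $A_p$ and $B_p$ are coprime, we get a
linear system on $\PP^1$ without base points. Its general member is reduced
and coprime to $A_p$.

So all members in a non-empty Zariski open subset of the system have the
required properties. The system is defined over $\R$, so one of them is real.
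\end{proof}

Fix such a form $F$. Choose real coordinates $(x:y:z)$ such that $z\neq 0$ on
$P\cup\{p_0\}$, and put $\varphi(x,y)=F(x,y,1)$. Let $Z$ be the finite scheme
defined at the points of $P\cup\{p_0\}$ by the ideal $(\varphi_x,\varphi_y)$.
Put $M_{p_0}=2$. It is essential that the next bound involves neither $m$
nor $k$.

\begin{prop}\label{defect}
$\delta(Z,d)\leq s$, where $s=(\ell-2)(\ell-3)/2$.
\end{prop}
\begin{proof}
Let $p\in L_i$ be a singular point of $C$. Take affine coordinates centred at
$p$ with $L_i=\{y=0\}$, and write $\varphi=y\psi$. As $p$ is ordinary,
$\psi|_{L_i}$ has order $M_p-1$ at $p$. On $L_i$ we have $\varphi_x=0$ and
$\varphi_y=\psi$. By B\'ezout's theorem,
\[\deg(Z\cap L_i)=\sum_{p\in L_i}(M_p-1)=d-1 .\]
Let $Z'$ be defined by $\cI_Z:A$. Applying (\ref{horace}) to
$L_1,\ldots,L_\ell$ we get
\[\delta(Z,d)\leq\delta(Z',d-\ell)+\sum_{i=1}^\ell\max(0,i-3)
=\delta(Z',d-\ell)+s .\]

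If $p\in P_1\cap L_i$, then near $p$ the form $A$ equals $y$ up to a unit. As
$\varphi_x=y\psi_x$, the ideal of $Z'$ contains $\psi_x$, whose restriction to
$L_i$ has order $M_p-2$. Thus each such point lowers the degree of the
intersection with $L_i$ by at least one, and
\[\deg(Z'\cap L_i)\leq d-1-(k-\ell+1)\leq(d-\ell)-4m\ell .\]

At each singular point $p$ of $C$ the initial forms of $\varphi_x$ and
$\varphi_y$ are coprime of degree $M_p-1$. Hence
$\mm_p^{2M_p-3}\subset(\varphi_x,\varphi_y)$. As $M_p\leq 2m$, the ideal of
$Z'$ contains $A^{4m}$. By Lemma \ref{vanish}, $\delta(Z',d-\ell)=0$.
\end{proof}

\section{The modality of the associated germ}

We keep the notation of Section 3. Let $X^+$ be the germ at
$(L_1\cup L_2,L_3,\ldots,L_\ell)$ of the set of tuples
$(Q,L'_3,\ldots,L'_\ell)$, consisting of a conic and of lines, whose union has
a point of multiplicity $n_p$ close to each vertex $p\neq p_0$. Let
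$X\subset X^+$ be the part where $Q$ is singular. So $X$ is the germ of the
space of those deformations of the arrangement which preserve all incidences.

Fix small disjoint balls around the singular points of $C$. If a form $F'$ of
degree $d$ is close to $F$, then the curve $C'=\{F'=0\}$ is reduced and its
singular points lie in these balls. Let $E^+$ be the germ at $F$ of the set of
$F'$ such that $C'$ has a point of multiplicity $M_p$ close to each $p\in P$.
That point is ordinary, and it is the only singular point of $C'$ in its ball.
Let $E\subset E^+$ be the part where $C'$ also has a node close to $p_0$. Then
\begin{equation}\label{mu}
\bar\mu(F')=\bar\mu(F)\ \mbox{ on }E,\qquad
\bar\mu(F')=\bar\mu(F)-1\ \mbox{ on }E^+\setminus E .
\end{equation}
Put
\[D=\binom{d+2}{2},\qquad e=\#P_1+\binom{km+2}{2}-\#P\cdot\binom{m+1}{2}.\]
By Lemma \ref{fat}, $e\geq\#P_1\geq 9$.

\begin{prop}\label{strata}
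There is an isomorphism $E^+\cong X^+\times\C^e$ which takes $E$ onto
$X\times\C^e$.
\end{prop}
\begin{proof}
Consider the following data, each close to the original one:
\begin{itemize}
\item[(i)] a point of $X^+$, which defines a curve $\{A'=0\}$ (we normalize
$A'$ by fixing one coefficient which is non-zero in $A$),
\item[(ii)] for each $p\in P$, a point $p'$ at which $A'$ has multiplicity
$n_p$,
\item[(iii)] a form $R'$ of degree $km$ with multiplicity $m$ at all the
points $p'$.
\end{itemize}
If $p$ is a vertex, then $p'$ is determined by (i). If $p\in P_1$, then $p'$
moves on a smooth branch. By Lemma \ref{fat}, the linear conditions in (iii)
are independent for the original points, and so also for nearby ones. Thus the
germ of the space of these data is isomorphic to $X^+\times\C^e$.

The formula $F'=A'R'$ defines a continuous semialgebraic map from this germ to
$E^+$, which commutes with conjugation. It is injective. Indeed, if
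$A'R'=A''R''$, then $A'$ and $R''$ are coprime, being close to $A$ and $R$.
Hence $A'=A''$ and $R'=R''$, and the points $p'$ are recovered as singular
points of $C'$.

It remains to show that the image of each neighbourhood of the base point is a
neighbourhood of $F$ in $E^+$. Let $F_j\in E^+$ tend to $F$, and let
$p_j\rightarrow p$ be the points of multiplicity $M_p$ of $C_j=\{F_j=0\}$. The
blow-ups of $\PP^2$ at the sets $\{p_j\ |\ p\in P\}$ and at $P$ are fibres of
a smooth proper family. In a chart of the blow-up, the strict transform
$\tilde C_j$ is given by the polynomial $u^{-M_p}\varphi_j(p_j+(u,uv))$, where
$\varphi_j=F_j(x,y,1)$. These polynomials converge to the equation of the
strict transform $\tilde C$. So $\tilde C_j\rightarrow\tilde C$ as divisors.

The points of $P$ are ordinary, so
$\tilde L_1\cup\tilde L_2,\tilde L_3,\ldots,\tilde L_\ell$ are connected
components of $\tilde C$. For large $j$, the part of $\tilde C_j$ lying near
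any one of them is a compact divisor in the same homology class. It has the
same intersection numbers with the pull-back of a line and with the exceptional
curves. Hence $C_j$ contains a conic tending to $L_1\cup L_2$ and lines tending
to $L_3,\ldots,L_\ell$, and their union $\{A_j=0\}$ has multiplicity $n_p$ at
$p_j$. Then $R_j=F_j/A_j$ tends to $R$ and has multiplicity $m$ at $p_j$, as
required.

Finally, in the ball around $p_0$ the curve $\{A'R'=0\}$ coincides with the
conic $Q$. So $F'\in E$ if and only if $Q$ is singular.
\end{proof}

For $F'$ close to $F$, let $\Sigma(F')$ be the germ at $F'$ of the
constructible set of forms $F''$ with $\bar\mu(F'')=\bar\mu(F')$.

\begin{lemma}\label{bound}
If $F'$ is close to $F$ and $\varphi'=F'(x,y,1)$, then
\[\bar\mu(F')+\dim_\C\Sigma(F')\leq D+s+\sum_q\Pmod(\varphi',q),\]
where $q$ runs over the singular points of $C'$.
\end{lemma}
\begin{proof}
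By Proposition \ref{defect}, the space of polynomials in $x,y$ of degree at
most $d$ is contained in a space $H$ of polynomials, with $\dim H\leq D+s$,
which maps onto $H^0(\cO_Z)$. The direct sums of the Milnor algebras at the
critical points in the fixed balls form a vector bundle over a neighbourhood of
$\varphi$ in $H$. Its fibre at $\varphi$ is $H^0(\cO_Z)$. So $H$ also maps
onto the direct sum of the Milnor algebras of the germs $(\varphi',q)$.

The family $H$ is an unfolding of each $(\varphi',q)$. It is induced from a
miniversal one by a map whose differential is the projection of $H$ to the
Milnor algebra. Hence the product of these maps,
\[(H,\varphi')\rightarrow\prod_q\bigl(\C^{\mu(\varphi',q)},0\bigr),\]
is a submersion. The sum of the Milnor numbers on the zero level cannot
increase near any $q$. So, by Theorem \ref{split}, $\Sigma(F')$ lies in the
preimage of the product of the $\mu$--constant strata. This preimage has
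codimension $\bar\mu(F')-\sum_q\Pmod(\varphi',q)$ in $H$.
\end{proof}

\begin{prop}\label{outside}
If $F'$ is close to $F$ and $F'\notin E^+$, then
\[\bar\mu(F')+\dim_\C\Sigma(F')\leq\bar\mu(F)+e .\]
\end{prop}
\begin{proof}
Put $\Pi=\sum_{p\in P}\pi(M_p)$. Near $p_0$ the curve $C'$ has at most a node,
whose proper modality is zero. Near some $p\in P$ it has no point of
multiplicity $M_p$, and $M_p-3\geq m-2$. By Lemma \ref{bound} and Corollary
\ref{plane},
\[\bar\mu(F')+\dim_\C\Sigma(F')\leq D+s+\Pi-(m-2)\leq D+\Pi-2\ell ,\]
since $m=\ell^2\geq s+2\ell+2$ for $\ell\geq 3$.

On the other hand, $\bar\mu(F)=1+\sum_{p\in P}(M_p-1)^2$, and
\[(M_p-1)^2-\pi(M_p)=\binom{m+1}{2}+mn_p+\binom{n_p}{2}+(n_p-2).\]
We sum over $P$, using (\ref{count}) and $\sum_{p\in P}(n_p-2)\geq-\#P_1$.
This gives
\[\bar\mu(F)+e-\Pi\geq\binom{km+2}{2}+km\ell+\binom{\ell}{2}=D-2\ell .\]
\end{proof}

\begin{theorem}\label{formula}
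The real polynomial $f=F(x,y,z)+z^{d+1}$ has finite Milnor number at the
origin. There is an integer $c$ such that for both $\K=\R$ and $\K=\C$
\begin{align*}
\Pmod_\K f&=c+\dim_\K X,\\
\Mod_\K f&=c+\max\bigl(\dim_\K X,\ \dim_\K X^+-1\bigr).
\end{align*}
\end{theorem}
\begin{proof}
By Theorem \ref{sis}, $\mu(f)=(d-1)^3+\bar\mu(F)$. Put
\[\kappa=(d-1)^3+3-\binom{d+3}{3},\qquad c=\kappa+\bar\mu(F)+e .\]
For a semialgebraic set $S\subset W_\nu$, call $\nu-1-\codim_\K S$ the
\emph{contribution} of $S$. Suppose that a small neighbourhood of $f$ in $J$
is divided into finitely many such sets. By (\ref{def}), $\Mod_\K f$ is the
largest contribution, and $\Pmod_\K f$ is the largest one with $\nu=\mu(f)$.

First consider germs $g$ of order less than $d$. As $M_p\leq 2m\leq d/4$, the
form $F$ is mild. Proposition \ref{drop}, applied to $h=f$, gives
\[\mu(g)-1-\codim_\C(W_{\mu(g)},g)=\Pmod(g)
\leq\mu(f)-\binom{d+3}{3}+12 .\]
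The right-hand side equals $\kappa+\bar\mu(F)+9\leq c$. So for each $\nu$
these germs contribute at most $c$ over $\C$, and hence also over $\R$.

Now let $g$ have order $d$ and initial form $F'$. The hypotheses of Theorem
\ref{sis} are open, so $\mu(g)=(d-1)^3+\bar\mu(F')$. The space
$\mm^2/\mm^{d+1}$ has dimension $\binom{d+3}{3}-4$. Therefore, if $T$ is a
semialgebraic set of forms close to $F$ on which $\bar\mu$ has a constant value
$\bar\mu(T)$, then the germs with $F'\in T$ contribute
\[\kappa+\bar\mu(T)+\dim_\K T .\]

By Proposition \ref{outside}, the germs with $F'\notin E^+$ contribute at most
$c$ over both fields. By (\ref{mu}) and Proposition \ref{strata}, the germs
with $F'\in E$ have Milnor number $\mu(f)$ and contribute
$c+\dim_\K X\geq c$. Those with $F'\in E^+\setminus E$ have Milnor number
$\mu(f)-1$ and contribute $c-1+\dim_\K(X^+\setminus X)$. Both formulae follow.
\end{proof}

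For a real arrangement of lines $\cA$, let $\cR(\cA)$ be the germ at $\cA$ of
the set of complex arrangements in which any three lines concurrent in $\cA$
remain concurrent.

\begin{cor}
For every real arrangement $\cA$ there is a real polynomial $f$ in three
variables, with finite Milnor number, such that $\Mod_\R f=\Pmod_\R f$ and
\[\Mod_\C f-\Mod_\R f=\dim_\C\cR(\cA)-\dim_\R\cR(\cA).\]
\end{cor}
\begin{proof}
Add two general real lines $L_1,L_2$ to $\cA$. Then
$X\cong\cR(\cA)\times\C^4$ and $X^+\cong\cR(\cA)\times\C^5$, and Theorem
\ref{formula} applies.
\end{proof}

\section{Arrangements with few real deformations}

Encoding equations by incidences goes back to von Staudt, and it underlies the
universality theorem of Mn\"ev \cite{mnev}. We also need to know what happens
when one incidence is dropped, so we give a direct construction.

Let $\xi=(\xi_1,\ldots,\xi_t)$, $t\geq 3$, have distinct real coordinates, and
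let $(x_1,\ldots,x_t)\in\C^t$ vary near $\xi$. A \emph{relation}
\[(x_{i_1},x_{i_2},x_{i_3})\sim(x_{j_1},x_{j_2},x_{j_3}),\]
with distinct indices in each triple, is the condition that some affine
bijection of the line maps the first ordered triple to the second one. We call
it \emph{admissible} if it holds at $\xi$ and the corresponding affine map
$\tau$ fixes none of $\xi_1,\ldots,\xi_t$.

\begin{lemma}\label{encode}
Let $V$ be the germ at $\xi$ defined by $\rho\geq 1$ admissible relations, and
let $V^+$ be defined by all of them but the last. There is an arrangement of
$\ell=t+5\rho+1$ real lines, as in Section 3, such that
\[X\cong V\times\C^{2\rho+6},\qquad X^+\cong V^+\times\C^{2\rho+6}.\]
\end{lemma}
\begin{proof}
In the affine plane take the vertical lines $x=\xi_i$. For each relation choose
a non-constant real function $\lambda(x)=\alpha x+\beta$, and add a group of
five lines: the three horizontal lines $y=\lambda(\xi_{i_\nu})$, $\nu=1,2,3$,
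and the two oblique lines
\[\Lambda:\ y=\lambda(x),\qquad\Lambda':\ y=\lambda(\tau^{-1}x).\]
The line $\Lambda$ passes through the points
$(\xi_{i_\nu},\lambda(\xi_{i_\nu}))$, and $\Lambda'$ passes through the points
$(\xi_{j_\nu},\lambda(\xi_{i_\nu}))$. So we get six triple points for each
relation. Choose the numbers $\alpha$ so that oblique lines from different
groups are not parallel, and then choose the numbers $\beta$ generically. Let
$\cA$ be the resulting arrangement.

We claim that $\cA$ has no other points on three or more lines, apart from the
centres of the vertical and of the horizontal pencil. This is clear at
infinity. Suppose that three lines meet at a finite point. No group contains
exactly one of them, since a change of its $\beta$ would move that line off
the intersection of the other two. At most one of the three is vertical, so
the non-vertical ones belong to a single group. If both $\Lambda$ and
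$\Lambda'$ are among them, then the abscissa of the point is fixed by $\tau$,
while the third line forces it to be some $\xi_i$. This is excluded. So the
three lines are a vertical, a horizontal and an oblique one, and the point is
one of the six.

In a deformation of $\cA$ which preserves incidences, we may return the two
centres to their original positions by a projective transformation, which
depends on them rationally with real coefficients. This splits off a factor
$\C^4$. The arrangement is then determined by the abscissae $x_1,\ldots,x_t$
of the vertical lines and by the $\rho$ lines $\Lambda$, which are arbitrary.
Indeed, these determine the horizontal lines, and the three points through
which $\Lambda'$ must pass are collinear if and only if the relation holds.
Let $L_1$ be the line $\Lambda'$ of the last relation, and put
$\cA_0=\cA\setminus\{L_1\}$. The same description applies to $\cA_0$, with the
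last relation omitted. Thus
\[\cR(\cA)\cong V\times\C^{2\rho+4},\qquad
\cR(\cA_0)\cong V^+\times\C^{2\rho+4}.\]

Let $L_2$ be a general real line, and let $L_3,\ldots,L_\ell$ be the lines of
$\cA_0$. Then $X\cong\cR(\cA)\times\C^2$. The conic $L_1\cup L_2$ passes
through exactly three vertices of $\cA_0$, and vertices with $n_p=2$ impose no
condition in the definition of $X^+$. So a point of $X^+$ is a point of
$\cR(\cA_0)$ together with a conic through the three corresponding vertices.
Three distinct points impose independent conditions on conics, and hence
$X^+\cong\cR(\cA_0)\times\C^2$.
\end{proof}

\begin{lemma}\label{squares}
For each $r\geq 1$ there is a system of $4r+1$ admissible relations in $6r+2$
variables, at a point with coordinates in $\frac12\Z$, such that the germs
$V_r\subset V_r^+$ defined as in Lemma \ref{encode} satisfy
\[\dim_\C V_r^+=\dim_\R V_r^+=2r+2,\qquad
\dim_\C V_r=2r+1,\qquad\dim_\R V_r=r+2 .\]
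None of the maps $\tau$ has a fixed point in $\frac12\Z$.
\end{lemma}
\begin{proof}
Take variables $w_0,\ldots,w_{3r},v_0,\ldots,v_{3r}$ near the point $w_j=j$,
$v_j=j+\frac12$, and put $u_j=w_j-w_{j-1}$. Consider the equations
\begin{align}
u_{3i-2}\,u_{3i}&=u_{3i-1}^2, && 1\leq i\leq r,\label{r1}\\
v_j-v_{j-1}&=w_{3i-1}-w_{3i-2}, && 1\leq i\leq r,\quad 3i-2\leq j\leq 3i,\label{r2}\\
v_{3r}-v_0&=w_{3r}-w_0 .\label{r3}
\end{align}
Equation (\ref{r1}) is the relation
$(w_{3i-3},w_{3i-2},w_{3i-1})\sim(w_{3i-2},w_{3i-1},w_{3i})$, for which
$\tau(x)=x+1$. The other equations have the form $v'-v=w'-w$. This is the
relation $(v',w,v)\sim(w,v',w')$, given by the reflection $x\mapsto v'+w-x$.
At the base point its fixed point lies in $\frac14+\frac12\Z$. So all the
relations are admissible. We take (\ref{r3}) as the last one.

Equations (\ref{r1}) and (\ref{r2}) define a smooth germ $V_r^+$ with
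coordinates $w_0$, $v_0$, $u_{3i-2}$, $u_{3i-1}$, where $1\leq i\leq r$. On
$V_r^+$ equation (\ref{r3}) becomes
\[0=\sum_{i=1}^r(u_{3i-2}-2u_{3i-1}+u_{3i})
=\sum_{i=1}^r\frac{(u_{3i-2}-u_{3i-1})^2}{u_{3i-2}} .\]
It defines a complex hypersurface. At real points close to the base point the
denominators are positive, so the real solutions are given by the $r$
equations $u_{3i-2}=u_{3i-1}$.
\end{proof}

\begin{theorem}\label{main}
For all integers $n\geq 3$ and $a,b\geq 0$ there exists a real polynomial $f$
in $n$ variables, having a critical point with finite Milnor number at the
origin, such that
\[\Mod_\C f-\Mod_\R f=a,\qquad\Mod_\R f-\Pmod_\R f=b .\]
\end{theorem}
\begin{proof}
By Lemma \ref{stable}, we may assume that $n=3$. Take the systems of Lemma
\ref{squares} for $r=a+1$ and for $r=b+1$, in this order and in disjoint sets
of variables. Translate the base point of the second one by a large integer, so
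that all coordinates are distinct. All relations remain admissible, and
\[V=V_{a+1}\times V_{b+1},\qquad V^+=V_{a+1}\times V^+_{b+1}.\]
Put $\Delta=\dim_\C V$. By Lemma \ref{squares},
\[\dim_\R V=\Delta-a-b,\qquad\dim_\C V^+=\Delta+1,\qquad
\dim_\R V^+=\Delta-a+1 .\]
Apply Theorem \ref{formula} to the arrangement given by Lemma \ref{encode}. We
obtain a real polynomial $f$ and an integer $c'$ such that
\[\Mod_\C f=c'+\Delta,\qquad\Mod_\R f=c'+\Delta-a,\qquad
\Pmod_\R f=c'+\Delta-a-b .\]
\end{proof}

\begin{ex}
The arrangement used above has $\ell=26(a+b)+67$ lines, and $f$ has order
$d=5\ell^5+\ell$. For $a=1$, $b=0$ we get $93$ lines and a germ in three
variables whose real modality is one less than its complex modality. We have
not tried to minimize these numbers.
\end{ex}

\end{document}
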